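\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\d{{\partial}}
\def\si{{\sigma}}
\def\om{\omega}
\def\eps{\varepsilon}
\def\1{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\def\K{{\mathcal K}}
\def\E{{\mathcal E}}
\def\H{{\mathcal H}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering for NLS with quadratic potentials]{Scattering for
nonlinear Schr\"odinger equations with partially repulsive quadratic
potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study energy-subcritical nonlinear Schr\"odinger equations with a
quadratic potential having at least one repulsive direction. With no
condition on the frequencies or on the size of the data, we show that
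every solution scatters if the nonlinearity is defocusing, or
mass-subcritical of either sign. In general, a solution scatters if and
only if its nonlinear potential energy stays bounded. The proof combines
a Lyapunov functional, concentration compactness and a Carleman
estimate. For the remaining focusing case, we determine the optimal
coefficient of the logarithm in Carles' condition on the frequencies.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the large time behavior of the solutions to
\begin{equation}\label{eq:nls}
i\d_t u+\frac12\Delta u=V(x)u+\lambda|u|^{2\si}u\quad;\quad
u\big|_{t=0}=u_0,
\end{equation}
where $x\in\R^n$, $n\ge1$, and $V$ has at least one repulsive direction:
\begin{equation}\label{eq:V}
V(x)=\sum_{j=1}^n\delta_j\frac{\om_j^2}{2}x_j^2\ ;\quad \om_j>0,\quad
\delta_j\in\{-1,0,1\},\quad \delta_1=-1.
\end{equation}
Throughout, $\lambda\in\R$ and $\si>0$, with $\si<\frac2{n-2}$ if
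$n\ge3$. We write $\om_\pm=\max\{\om_j;\ \delta_j=\pm1\}$, with $\om_+=0$
if no direction is confining. We label the variables so that
$\om_1=\om_-$, and set $x=(x_1,x')$. The norm of $L^\rho(\R^n)$ is
$\|\cdot\|_\rho$, and $\Sigma$ is the space defined by
\[
\|f\|_\Sigma=\|f\|_2+\sum_j\big(\|x_jf\|_2+\|\d_jf\|_2\big)<\infty .
\]
For $u_0\in\Sigma$ there is a unique maximal solution
$u\in C(]-T_-,T_+[;\Sigma)$, whose norm is unbounded near a finite
endpoint. It conserves $\|u\|_2$ and the energy
\[
E=\frac12\|\nabla u\|_2^2+\int V|u|^2
+\frac{\lambda}{\si+1}\|u\|_{2\si+2}^{2\si+2}.
\]
If $\si<2/n$ the solution is global, and one may also take $u_0\in L^2$;
see \cite{Ca05,Ca11}. Let $U(t)=e^{-it(-\frac12\Delta+V)}$. We say that $u$
\emph{scatters} in $\Sigma$ (or $L^2$) if it is global and $U(-t)u(t)$
converges in that space as $t\to\pm\infty$. Forward scattering refers to
positive times only.

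The energy has no sign, even for $\lambda>0$. When
$V=-\om^2|x|^2/2$ and $\lambda>0$, Carles \cite{Ca03} proved scattering by
means of an evolution law which is specific to isotropic potentials. In
\cite{Ca05}, he treated $V=\frac12(-\om_1^2x_1^2+\om_2^2x_2^2)$ with
$\si\ge2/n$. He obtained scattering under the condition
\begin{equation}\label{eq:domin}
\om_-\ge\Lambda(1+\om_+)+c\,(1+\om_+)\ln(1+\om_+),
\end{equation}
where $c=\frac{2\si^2}{2-(n-2)\si}$ and $\Lambda$ depends on
$\|u_0\|_\Sigma$. Three questions are raised there. Can \eqref{eq:domin}
be dropped if $\lambda>0$? Do large solutions scatter if $\si<2/n$? Is
\eqref{eq:domin} sharp? Global existence for $\lambda>0$ was later proved
in \cite{Ca11} for all subquadratic potentials, at a level of generality
where scattering fails. Scattering is also known for some partially
confining potentials without repulsion \cite{ACS}, and for radial
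solutions of the defocusing energy-critical isotropic problem \cite{KVZ}.
We know of no earlier answer to the three questions as far as scattering
is concerned. Our main result settles the first two.

\begin{theo}\label{theo:main}
Let $V$ be any potential of the form \eqref{eq:V}.\\
$1.$ If $\lambda\ge0$, then for every $u_0\in\Sigma$ the solution scatters
in $\Sigma$.\\
$2.$ If $\si<2/n$, then for either sign of $\lambda$ and every
$u_0\in\Sigma$ the solution scatters in $\Sigma$. For every $u_0\in L^2$,
it scatters in $L^2$.\\
$3.$ For all $\lambda$ and $\si$, the solution with datum $u_0\in\Sigma$
scatters forward in $\Sigma$ if and only if
\begin{equation}\label{eq:crit}
\sup_{0\le t<T_+}\|u(t)\|_{2\si+2}<\infty .
\end{equation}
\end{theo}

Thus an arbitrarily weak repulsion, in a single direction, destroys all
solitary waves and breathers, whatever the confinement in the other
directions. The intuition is that a localized wave sitting on the ridge
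of the potential keeps losing mass by tunnelling. This loss is
exponentially small when $\om_-$ is small, and we detect it by a unique
continuation argument.

When $\lambda<0$ and $\si\ge2/n$, blow-up can occur, and a condition such
as \eqref{eq:domin} is needed. Our second result addresses the third
question.

\begin{theo}\label{theo:log}
Let $n\ge2$, $\si\ge2/n$, and let $d$ be the number of indices $j$ with
$\delta_j=+1$. Set
\[
c_*=\frac2\pi\Big(n-2+\frac d{n-1}-\frac2\si\Big).
\]
$1.$ Let $c\ge0$, $c>c_*$ and $R>0$. There is
$\Lambda=\Lambda(n,\si,|\lambda|,c,R)$ such that, under \eqref{eq:domin},
all solutions with $\|u_0\|_\Sigma\le R$ scatter in $\Sigma$.\\
$2.$ Let $\lambda<0$, $V=\frac12(-\om_-^2x_1^2+\om_+^2|x'|^2)$ and
$0<c<c_*$. For every $u_0\in\Sigma\setminus\{0\}$, if $\om_+$ is large
enough and $\om_-\le c\,\om_+\ln\om_+$, then the solution blows up before
time $\pi/(2\om_+)$.
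\end{theo}

In particular, no logarithm is needed if $\si<\frac2{n-1}$. For $d=n-1$
and $\si>\frac2{n-1}$ it is needed, and $c_*$ is the exact threshold. For
$d=1$, $c_*$ is always smaller than the coefficient of \cite{Ca05}; in
dimension two, $\si^2$ is replaced by $\frac2\pi(1-\frac2\si)$.

Several ideas are borrowed. The functional of Section~\ref{sec:defoc}
descends from the evolution law of \cite{Ca03}. The scheme ``minimal
solution, then rigidity'' is due to Kenig and Merle \cite{KM}, and the
Duhamel formulas from $t=\pm\infty$ are used as in \cite{TVZ}. Inverse
Strichartz theorems were deduced from bilinear restriction estimates in
\cite{BV}, and in \cite{Jao} for equations with potentials. We prove the
version that we need from a theorem of Lee \cite{Lee}. Our Carleman
estimate is inspired by \cite{KPV,IK}; see \cite{EKPV} for Liouville
theorems under an \emph{assumption} of exponential decay. The blow-up
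proof uses Glassey's argument \cite{Gl} in the transverse variables only,
as in \cite{Ma}.

Section~\ref{sec:stri} gathers linear estimates and a scattering
criterion. Theorem~\ref{theo:main} is proved in Sections~\ref{sec:defoc}
and \ref{sec:general}, and Theorem~\ref{theo:log} in
Section~\ref{sec:log}. Section~\ref{sec:disc} comments on the
assumptions. Since $\overline u(-t)$ is a solution whenever $u(t)$ is, it
suffices to consider forward scattering.

\section{Strichartz estimates}\label{sec:stri}

Set $F(u)=\lambda|u|^{2\si}u$, $P_j=-i\d_j$, and
\[
p=2\si+1,\quad r=2\si+2,\quad \theta=\frac12-\frac1r,\quad
q=\frac2{n\theta}>2,\quad \frac{2\si}{k}=1-\frac2q .
\]
Let $g_j,h_j$ solve $\ddot y+\delta_j\om_j^2y=0$, with
$g_j(0)=\dot h_j(0)=0$ and $\dot g_j(0)=h_j(0)=1$. By Mehler's formula,
the kernel of $U(t)$ has modulus $\prod_j|2\pi g_j(t)|^{-1/2}$. Hence
\begin{equation}\label{eq:disp}
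\|U(t)f\|_r\le D(t)\|f\|_{r'},\qquad
D(t)=\prod_j|2\pi g_j(t)|^{-\theta},
\end{equation}
and the usual Strichartz estimates hold on bounded intervals (see
\cite{Ca05}). For $|t|\le\pi/(2\om_+)$ we have $|g_j(t)|\ge2|t|/\pi$. On
intervals of at most this length, the constants therefore do not depend
on the frequencies.

As long as all the $h_j$ remain positive, we have the lens factorization
\begin{equation}\label{eq:lens}
\begin{gathered}
U(t)=\mathcal L(t)\E(t),\qquad
\E(t)=e^{-\frac i2\sum T_j(t)P_j^2},\qquad T_j=\frac{g_j}{h_j},\\
\mathcal L(t)f(x)=\prod_j\Big(h_j^{-1/2}e^{i\dot h_jx_j^2/(2h_j)}\Big)
f\Big(\frac{x_1}{h_1},\dots,\frac{x_n}{h_n}\Big).
\end{gathered}
\end{equation}
It holds in each variable separately, and for all $t$ in the variable
$x_1$.

For $B\in\{\mathrm{Id},x_j,P_j\}$, let $B(t)=U(t)BU(-t)$. These are the
vector fields of \cite{Ca05}: $x_j(t)=h_jx_j-g_jP_j$ and
$P_j(t)=h_jP_j-\dot h_jx_j$. They commute with the linear equation, and
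\begin{equation}\label{eq:chain}
|B(t)F(u)|\le C|u|^{2\si}|B(t)u| .
\end{equation}
For a solution in $\Sigma$, $B(t)u$ belongs to $L^q_{\rm loc}L^r$. Let
$\ell_j=(g_j^2+h_j^2)^{1/2}$. The coefficient of $P_j$ in
$h_jP_j(t)-g_jx_j(t)$ is $\ell_j^2$. The diamagnetic inequality and the
anisotropic Gagliardo--Nirenberg inequality therefore give
\begin{equation}\label{eq:GN}
\big\|\d_j|U(t)f|\big\|_2\le\frac{\|f\|_\Sigma}{\ell_j(t)},\qquad
\|U(t)f\|_r\le C\|f\|_\Sigma\prod_j\ell_j(t)^{-\theta},
\end{equation}
with $C$ independent of the frequencies.

From now until the end of Section~\ref{sec:general}, $V$ is fixed, and we
rescale so that $\om_1=1$. Then \eqref{eq:GN} yields
\begin{equation}\label{eq:decay}
\|U(t)f\|_r\le Ce^{-\theta|t|}\|f\|_\Sigma .
\end{equation}
Set $a_0=q$ if $\si<2/n$, and $a_0=\infty$ otherwise. Since $\si<2/n$ is
equivalent to $q>r$, we can fix $a$ with
\[
\max(k,pq')<a<a_0 .
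\]
We write $y_u(\tau)=\|u\|_{L^a([\tau-1,\tau];L^r)}$.

\begin{lem}\label{lem:conv}
If $J,J'$ are unit intervals at distance $l$, and $G$ is supported in
$J'$, then
\[
\|D*G\|_{L^q(J)}\le Ce^{-\theta l}\|G\|_{L^{q'}},\qquad
\|D*G\|_{L^a(J)}\le Ce^{-\theta l}\|G\|_{L^{a/p}} .
\]
\end{lem}
\begin{proof}
The zero set $Z_j$ of $g_j$ is $\{0\}$ or a lattice. As $g_1=\sinh t$,
\[
D(t)\le Ce^{-\theta|t|}\sum_j\min\big(1,\operatorname{dist}(t,Z_j)\big)^{-2/q}.
\]
So the restriction of $D$ to $J-J'$ has norm $O(e^{-\theta l})$ in weak
$L^{q/2}$, and in $L^b$ for $1\le b<q/2$. Apply the weak Young
inequality, and Young's inequality with $1/b=1-2\si/a>2/q$.
\end{proof}

\begin{lem}\label{lem:crit}
$1.$ If $u_0\in\Sigma$ and \eqref{eq:crit} holds, then $T_+=\infty$.\\
$2.$ Let $u$ be a forward global solution in $\Sigma$, or in $L^2$ if
$\si<2/n$. If $y_u(\tau)\to0$ as $\tau\to+\infty$, then $u$ scatters
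forward in that space.
\end{lem}
\begin{proof}
Let $\|u\|_S^2=\sum_{j\in\Z}\|u\|^2_{L^q([j,j+1];L^r)}$, and let $S'$ be
the dual space. By \eqref{eq:disp}, Lemma~\ref{lem:conv} and the $TT^*$
argument, $U$ maps $L^2$ to $S$, and the Duhamel operator maps $S'$ to
$S\cap L^\infty L^2$. By \eqref{eq:chain} and H\"older's inequality, on
an interval $J=[T,T']$,
\[
\|\1_JBF(u)\|_{S'}\le C\Big(\sup_j\|\1_Ju\|_{L^k([j,j+1];L^r)}\Big)^{2\si}
\|\1_JBu\|_S .
\]
In both cases (recall that $a>k$), the supremum is small for $T$ close to
$T_+$, uniformly in $T'<T_+$. So $Bu\in S$ and $BF(u)\in S'$ on
$[T,T_+[$, and $BU(-t)u(t)$ converges in $L^2$ as $t\to T_+$. Both claims
follow; for $L^2$ solutions, only $B=\mathrm{Id}$ is used.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}: the defocusing case}
\label{sec:defoc}

Let $I_j=\|x_ju\|_2^2$. The following virial identities hold for
solutions in $\Sigma$ (see \cite[Section~2]{Ca11}):
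\begin{equation}\label{eq:virial}
\dot I_j=2\operatorname{Re}\<x_ju,P_ju\>,\qquad
\frac12\ddot I_j=\|P_ju\|_2^2-\delta_j\om_j^2I_j
+\frac{\lambda\si}{\si+1}\|u\|_r^r .
\end{equation}
Set $\H=E+\sum_{\delta_j=-1}(\om_j^2I_j-\frac{\om_j}2\dot I_j)$, that is,
\[
\H=\frac12\sum_{\delta_j=-1}\|(P_j-\om_jx_j)u\|_2^2
+\frac12\sum_{\delta_j\ge0}\big(\|P_ju\|_2^2+\delta_j\om_j^2I_j\big)
+\frac\lambda{\si+1}\|u\|_r^r .
\]
By \eqref{eq:virial} and the conservation of $E$,
\[
\dot\H=-\sum_{\delta_j=-1}\om_j\Big(\|(P_j-\om_jx_j)u\|_2^2
+\frac{\lambda\si}{\si+1}\|u\|_r^r\Big).
\]
If $\lambda>0$, then $\H$ is nonnegative and nonincreasing. Hence
$\|u(t)\|_r$ is bounded, $T_+=\infty$, and
$\int_0^\infty\|u(t)\|_r^r\,dt<\infty$. It follows that $y_u(\tau)\to0$,
and Lemma~\ref{lem:crit} proves the first point of the theorem. The case
$\lambda=0$ is trivial.

\section{Proof of Theorem~\ref{theo:main}: the general case}
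\label{sec:general}

Fix $A>0$. A function $u\in C(I;L^2)$ is an \emph{$A$-solution} on an
interval $I$ if it satisfies Duhamel's formula, $\|u(t)\|_2\le A$, and
$\|u\|_{L^{a_0}(J;L^r)}\le A$ for all intervals $J\subset I$ with
$|J|\le1$. Such solutions conserve mass \cite{Oz}.

If $\si<2/n$, every solution is an $A$-solution for some $A$, because the
local existence time in $L^2$ depends only on the mass. If $\si\ge2/n$,
this is what \eqref{eq:crit} provides on $[0,\infty[$. Conversely,
forward scattering in $\Sigma$ implies \eqref{eq:crit}, by
\eqref{eq:decay}. In view of Lemma~\ref{lem:crit}, it remains to prove
the following.

\begin{prop}\label{prop:key}
If $u$ is an $A$-solution on $[0,\infty[$, then $y_u(\tau)\to0$ as
$\tau\to+\infty$.
\end{prop}

\subsection{Compactness}

For $z=(X,\Xi)\in\R^{2n}$, let $W_zf(x)=e^{i\Xi\cdot(x-X/2)}f(x-X)$. Then
$W_zW_{z'}$ equals $W_{z+z'}$ up to a phase. Also
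$U(t)W_z=W_{\Phi_tz}U(t)$, where $\Phi_t$ is the classical flow. So time
translations and the maps $u(t)\mapsto W_{\Phi_tz}u(t)$ preserve
$A$-solutions. We call them the \emph{symmetries}.

We have $|\<W_zf,U(t)\phi\>|\le\|f\|_{r'}\|U(t)\phi\|_r$. By
\eqref{eq:decay} and density, for $\phi\in L^2$ and
$\mathcal C\subset L^2$ relatively compact,
\begin{equation}\label{eq:weak}
\sup_{z\in\R^{2n},\,f\in\mathcal C}|\<W_zf,U(t)\phi\>|\to0\quad
\text{as }|t|\to\infty .
\end{equation}
Fix a Gaussian $\psi$ with $\|\psi\|_2=1$, and let
$\nu(f)=\sup_z|\<f,W_z\psi\>|$. The $W_z\psi$ span a dense subspace.
Hence, if $f_m$ is bounded in $L^2$ and $\nu(f_m)\to0$, then
$\sup_z|\<f_m,W_z\phi\>|\to0$, uniformly for $\phi$ in a compact subset
of $L^2$.

\begin{lem}\label{lem:inverse}
There is $\tau>0$ such that, if $f_m$ is bounded in $L^2$ and
$\nu(f_m)\to0$, then $U(t)f_m\to0$ in measure on $[0,\tau]\times\R^n$.
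\end{lem}
\begin{proof}
Choose $\tau$ so that $\frac12\le h_j\le2$ on $[-2\tau,2\tau]$. By
\eqref{eq:lens}, we may replace $U$ with $\E$. Note that
$\dot T_j=h_j^{-2}>0$. Let $b=\frac{n+3}{n+1}$ and
$\varphi=x\cdot\xi-\frac12\sum T_j(t)\xi_j^2$. We use the following case of
\cite[Theorem~1.1]{Lee}. If $\chi_1,\chi_2\in C_c^\infty(\R^{1+n}\times\R^n)$
are supported in $|t|<2\tau$ and have disjoint supports in $\xi$, then
for $N\ge1$ and $\eps>0$,
\[
\Big\|\prod_{l=1,2}\int e^{iN^2\varphi}\chi_l(t,x,\xi)G_l(\xi)\,d\xi
\Big\|_{L^b(\R^{1+n})}
\le C_\eps N^{-2(n+1)/b+\eps}\|G_1\|_2\|G_2\|_2 .
\]
For this phase, the curvature and transversality conditions of
\cite{Lee} reduce to $\dot T_j\neq0$ and
$\sum\dot T_j(\xi_j-\xi_j')^2\ne0$ for $\xi,\xi'$ in the two supports.
For $n=1$, this is the classical bilinear $L^2$ estimate.

Let $f_Q$ be the Fourier restriction of $f$ to a dyadic cube $Q$. Write
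$Q\sim Q'$ if $Q,Q'$ have the same side $N\ge1$ and do not touch, while
their parents do. We claim that, for such cubes,
\begin{equation}\label{eq:bil}
\|\E f_Q\,\E\tilde f_{Q'}\|_{L^b([0,\tau]\times\R^n)}
\le CN^{-1/(n+3)}\|f_Q\|_2\|\tilde f_{Q'}\|_2 .
\end{equation}
A common frequency shift only translates both moduli in $x$. So we may
suppose that $(Q/N,Q'/N)$ is one of finitely many pairs. Rescale $x$ and
$\xi$ by $N$. Lee's estimate gives the bound
$N^{n-(n+2)/b+\eps}=N^{-2/(n+3)+\eps}$ on each spatial cube of side $N$.
The kernel of $\E(t)$, smoothly truncated to frequencies $O(N)$, is
$O(N^n(N|x|)^{-M})$ for $|x|\ge CN$ and every $M$. Up to rapidly
decaying tails, each spatial cube thus sees only the data in a fixed
dilate of itself. Summing over these cubes with the Cauchy--Schwarz
inequality gives \eqref{eq:bil}.

Fix a dyadic $K\ge1$. Two frequencies lie either in touching (or equal)
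cubes of side $K$, or in a unique pair $Q\sim Q'$ of side $N\ge K$. So
\eqref{eq:bil} yields
\[
|\E f_m|^2\le3^nG_m+R_m,\qquad
G_m=\sum_{\operatorname{side}Q=K}|\E f_{m,Q}|^2,\qquad
\|R_m\|_{L^b}\le CK^{-1/(n+3)} .
\]
As $K$ is arbitrary, it suffices to show that $\iint G_m^2\to0$ for fixed
$K$. Expand the square. If $Q,Q'$ are at distance at least $L\gg K$,
they lie in a pair of related cubes of side $\gtrsim L$. Since $b\le2$,
\eqref{eq:bil} and Bernstein's inequality give
\[
\iint|\E f_{m,Q}\,\E f_{m,Q'}|^2\le
C_KL^{-b/(n+3)}\|f_{m,Q}\|_2^2\|f_{m,Q'}\|_2^2 .
\]
The other pairs contribute at most
$C_L\sup_Q\|\E f_{m,Q}\|_{L^\infty_{t,x}}^2$. Now
$|\E f_{m,Q}(t,x)|=|\<f_m,W_z\phi_t\>|$ for some $z$, where
$\widehat{\phi_t}$ is a fixed multiple of
$\1_{[0,K]^n}e^{\frac i2\sum T_j(t)\xi_j^2}$. These $\phi_t$ form a compact
set, so the supremum tends to $0$. Let $m\to\infty$, then $L\to\infty$.
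\end{proof}

\begin{lem}\label{lem:measure}
Let $u_m$ be $A$-solutions on a compact interval $J$, and let
$|w_m|\le|u_m|$. If $w_m\to0$ in measure on $J\times\R^n$, then $w_m\to0$
in $L^a(J;L^r)$.
\end{lem}
\begin{proof}
By Strichartz estimates, $u_m$ is bounded in $L^{q_1}(J;L^{r_1})$ for an
admissible pair with $r_1>r$. For $\eta>0$,
\[
\|w_m(t)\|_r\le\eta^{1-2/r}A^{2/r}
+\big|\{|w_m(t)|>\eta\}\big|^{1/r-1/r_1}\|u_m(t)\|_{r_1}.
\]
So $\|w_m(t)\|_r\to0$ in measure on $J$. This sequence is bounded in
$L^{a_0}(J)$, and $a<a_0$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $u_m$ be $A$-solutions on intervals exhausting $\R$.\\
$1.$ Along a subsequence, $u_m(t)\rightharpoonup u(t)$ in $L^2$ for every
$t$, where $u$ is an $A$-solution on $\R$. If $\|u_m\|_2\to\|u\|_2$, the
convergence holds in $C(J;L^2)$ for every compact interval $J$.\\
$2.$ If $\|u_m\|_{L^a(J;L^r)}\not\to0$ for some compact interval $J$, then
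there are $z_m$ such that a subsequence of $W_{\Phi_tz_m}u_m(t)$ has a
nonzero limit in this sense.
\end{lem}
\begin{proof}
1. By Strichartz estimates, for $0\le t-s\le1$,
\begin{equation}\label{eq:equi}
\|U(-t)u_m(t)-U(-s)u_m(s)\|_2\le C\|F(u_m)\|_{L^{q'}([s,t];L^{r'})}
\le C_A(t-s)^{1/q'-p/a}.
\end{equation}
The exponent is positive, so Ascoli's theorem provides a weak limit $u$,
which also satisfies this bound.

For a compact set $\Gamma\subset\R^{1+n}$, the map
$\mathcal T:f\mapsto\1_\Gamma U(t)f$ is compact from $L^2(\R^n)$ to
$L^2(\Gamma)$. Indeed, consider the part of $\mathcal T\mathcal T^*$ where
$t-s$ is within $\eps$ of a zero of $\prod g_j$. It has norm $O(\eps)$,
because $U$ is unitary. The rest has a bounded kernel.

By \eqref{eq:equi}, $u_m-u$ is uniformly close to a piecewise linear
solution whose data tend weakly to $0$. Hence $u_m\to u$ in
$L^2_{\rm loc}(\R^{1+n})$, and almost everywhere along a subsequence.
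Then $F(u_m)\rightharpoonup F(u)$ in $L^{a/p}_{\rm loc}L^{r'}$, Duhamel's
formula passes to the limit, and Fatou's lemma gives the bounds. The last
claim follows from the conservation of mass and \eqref{eq:equi}.

2. Suppose that $\nu(u_m(t))\to0$ for every $t\in J$. Divide $J$ into
short intervals. By \eqref{eq:equi} and Lemma~\ref{lem:inverse},
$u_m\to0$ in measure on $J\times\R^n$. This contradicts
Lemma~\ref{lem:measure}. So for some $t_*$, some $z_m'$ and some
subsequence, $W_{z_m'}u_m(t_*)$ has a nonzero weak limit. Take
$z_m=\Phi_{-t_*}z_m'$ and use the first point.
\end{proof}

\subsection{A minimal solution}

Let $\K$ be the set of $A$-solutions on $\R$ such that
$U(-t)u(t)\rightharpoonup0$ as $t\to-\infty$. It is invariant under the
symmetries. For any $A$-solution, $\phi\in\Sigma$ and $s<t\le0$,
Duhamel's formula and \eqref{eq:decay} give
\begin{equation}\label{eq:tail}
|\<U(-t)u(t)-U(-s)u(s),\phi\>|\le C_Ae^{\theta t}\|\phi\|_\Sigma .
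\end{equation}
Hence $\K$ is closed under the limits of Lemma~\ref{lem:compact}.

Suppose that Proposition~\ref{prop:key} fails, so that $y_u(t_m)\not\to0$
for some $t_m\to+\infty$. By Lemma~\ref{lem:compact}, a subsequence of
$u_m(t)=W_{\Phi_tz_m}u(t+t_m)$ has a nonzero limit. By \eqref{eq:weak},
$U(t_m)u_m(-t_m)\rightharpoonup0$. Taking $s=-t_m$ in \eqref{eq:tail}
shows that the limit lies in $\K$. Thus $\K\ne\{0\}$.

\begin{prop}\label{prop:minimal}
If $\K\neq\{0\}$, there is a nonzero $A$-solution $v$ on $\R$ such that:
\begin{itemize}
\item[(i)] $U(-t)v(t)\rightharpoonup0$ as $t\to+\infty$ and as
$t\to-\infty$;
\item[(ii)] the functions $x_1\mapsto\int|v(t,x_1,x')|^2dx'$, $t\in\R$,
form a relatively compact subset of $L^1(\R)$.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Step 1: a lower bound in the past.} Let $u\in\K$. By
Lemma~\ref{lem:conv}, for almost every $t$,
\begin{equation}\label{eq:past}
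u(t)=-i\int_{-\infty}^tU(t-s)F(u(s))\,ds,
\end{equation}
with absolute convergence in $L^r$. Moreover,
\[
y_u(\tau)\le C\sum_{l\ge0}e^{-\theta l}y_u(\tau-l)^p,\qquad y_u\le A .
\]
Choose $\eps>0$ and $L\ge1$ such that
\[
C\eps^{p-1}\sum_{l\ge0}e^{-\theta l}\le\frac14,\qquad
CA^p\sum_{l>L}e^{-\theta l}\le\frac\eps4 .
\]
If $y_u\le\eps$ on $\R$, then $\sup y_u\le\frac14\sup y_u$, so $u=0$. If
$y_u\le\eps$ on $[\tau-L,\tau]$, then $y_u(\tau)\le\eps/2$, and by
continuity $y_u\le\eps$ at all later times. So for $u\ne0$ there is
$\tau_u$ such that $\|u\|_{L^a([\tau-L-1,\tau];L^r)}>\eps$ for all
$\tau\le\tau_u$. We infer that there is $\eta>0$, independent of $u$,
with
\begin{equation}\label{eq:lower}
\nu(u(\tau))\ge\eta\quad\text{for all }\tau\le\tau_u .
\end{equation}
Otherwise, the second point of Lemma~\ref{lem:compact} would produce a
nonzero solution vanishing at $t=0$, against the conservation of mass.

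\emph{Step 2: minimal mass.} Call $u\in\K$ \emph{normalized} if
$|\<u(0),\psi\>|\ge\eta/2$. By \eqref{eq:lower}, every nonzero element of
$\K$ can be normalized by a symmetry. Limits of normalized elements are
normalized. So $m_0=\inf\{\|u\|_2;\ u\in\K\setminus\{0\}\}$ is attained,
say by $u$. Furthermore, every normalized sequence with norm $m_0$ has a
subsequence which converges strongly, locally uniformly in time.

Apply this to suitable $W_{\Phi_tz_m}u(t-m)$, $m\to+\infty$. The limit
$v\in\K$ has norm $m_0$, and $\nu(v(t))\ge\eta$ for \emph{all} $t\in\R$. For
$j\in\Z$, choose $z_j$ so that $v_j(s)=W_{-\Phi_sz_j}v(j+s)$ is
normalized. Then
\[
\mathcal C=\{v_j(s);\ j\in\Z,\ 0\le s\le1\}
\]
is relatively compact in $L^2$, and (i) follows from \eqref{eq:weak}.

\emph{Step 3: centering.} We have
$|\<v_j(1),W_{z_{j+1}-\Phi_1z_j}\psi\>|\ge\eta/2$. Since
$W_z\psi\rightharpoonup0$ as $|z|\to\infty$, the compactness of
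$\overline{\mathcal C}$ gives $|z_{j+1}-\Phi_1z_j|\le C$. The linear forms
$\zeta_\pm(z)=\Xi_1\pm X_1$ satisfy
$\zeta_\pm(\Phi_tz)=e^{\pm t}\zeta_\pm(z)$. Summing geometric series, we
see that $c_\pm=\lim_{j\to\pm\infty}e^{\mp j}\zeta_\pm(z_j)$ exist, and
\[
|\zeta_\pm(z_j)-e^{\pm j}c_\pm|\le C\quad\text{for all }j\in\Z .
\]
Pick $z_*$ with $\zeta_\pm(z_*)=c_\pm$, and replace $v$ with
$W_{-\Phi_tz_*}v$. This preserves (i). Each $|v(t)|$ is now the modulus of
an element of $\mathcal C$, translated by a vector whose first coordinate
is bounded. This proves (ii).
\end{proof}

\subsection{Rigidity}

The next lemma uses the repulsion in an essential way: the lens time
$T_1(t)=\tanh t$ is bounded.

\begin{lem}\label{lem:carleman}
For each $\beta>0$ there are bounded operators $\Pi_\pm$ on $L^r$, with
$\Pi_++\Pi_-=\mathrm{Id}$, such that for $\pm s>0$,
\begin{align*}
\|\Pi_\pm U(-s)f\|_r&\le C_\beta D(s)\|f\|_{r'},\\
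\|e^{\beta x_1}\Pi_\pm U(-s)f\|_r&\le CD(s)\|e^{\beta|x_1|}f\|_{r'},
\end{align*}
where $C$ does not depend on $\beta$.
\end{lem}
\begin{proof}
The function $\Theta(\zeta)=\pi^{-1/2}\int_{-\infty}^\zeta e^{-w^2}dw$ is
entire. It satisfies $\Theta(\zeta)+\Theta(-\zeta)=1$, and
$|\Theta(\xi+i\kappa)|\le e^{\kappa^2}\Theta(\xi)$ for real $\xi,\kappa$. Set
\[
\Pi_\pm=m_\pm(P_1),\qquad m_\pm(\xi)=\Theta\big(\pm\beta(\xi-i\beta)\big).
\]
Recall that a bounded function of bounded variation is an $L^r$ Fourier
multiplier, with norm controlled by its supremum and its variation; this
follows from the boundedness of the Hilbert transform. It applies to
$m_\pm$, and \eqref{eq:disp} gives the first estimate.

By density, it suffices to prove the second one for $f\in C_c^\infty$.
Let $T=\tanh s$. Inverting \eqref{eq:lens} in the variable $x_1$, we get
$U(-s)=e^{iTP_1^2/2}G_s$, where $G_s$ is composed of the transverse flow,
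a phase and a dilation in $x_1$. It satisfies
$e^{\beta x_1}G_s=G_se^{\beta x_1/\cosh s}$.

The Fourier transform of $G_sf$ in $x_1$ is entire, and decays rapidly in
horizontal strips. For $\pm T>0$, the function $m_\pm(\xi)e^{iT\xi^2/2}$
is bounded in the strip $0\le\operatorname{Im}\xi\le\beta$. We may
therefore shift the contour in Fourier's inversion formula to
$\operatorname{Im}\xi=\beta$, and obtain
\[
e^{\beta x_1}\Pi_\pm U(-s)f
=e^{-iT\beta^2/2}\big[\Theta(\pm\beta P_1)e^{-T\beta P_1}\big]
U(-s)\big(e^{\beta x_1/\cosh s}f\big).
\]
The symbol in brackets is a dilate or a reflected dilate of
$\Theta(\xi)e^{-|T|\xi}$. Its supremum and its variation are bounded
uniformly in $|T|\le1$. We conclude with \eqref{eq:disp}.
\end{proof}

\begin{prop}\label{prop:rigid}
An $A$-solution $v$ on $\R$ satisfying {\rm(i)} and {\rm(ii)} of
Proposition~\ref{prop:minimal} is zero.
\end{prop}
\begin{proof}
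Write $\tn{w}=\sup_\tau y_w(\tau)$. By (ii) and Lemma~\ref{lem:measure},
\begin{equation}\label{eq:small}
\tn{\chi_m(x_1)v}\to0\quad\text{if }|\chi_m|\le1\text{ and }\chi_m\to0
\text{ a.e.}
\end{equation}
By (i), $v$ satisfies both \eqref{eq:past} and
$v(t)=i\int_t^\infty U(t-s)F(v(s))ds$. Hence, for almost every $t$,
\begin{equation}\label{eq:two}
v(t)=-i\int_{-\infty}^t\Pi_-U(t-s)F(v(s))\,ds
+i\int_t^\infty\Pi_+U(t-s)F(v(s))\,ds .
\end{equation}
We use \eqref{eq:two} on $\{x_1>0\}$, and its image under the reflection
$x_1\mapsto-x_1$ on $\{x_1<0\}$. Let $M(\beta)=\tn{e^{\beta|x_1|}v}$.

We first show that $M(1)<\infty$. Take $\beta=1$ and
$w_L=e^{\min(|x_1|,L)}$. Apply the second estimate of
Lemma~\ref{lem:carleman} to $\1_{|x_1|\le L}F(v)$, and the first one to
$\1_{|x_1|>L}F(v)$. This gives
\[
\|w_Lv(t)\|_r\le C\int_\R D(t-s)\|w_LF(v(s))\|_{r'}\,ds,
\]
with $C$ independent of $L$. By Lemma~\ref{lem:conv}, for any $R>0$,
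\[
\tn{w_Lv}\le C\,\tn{\1_{|x_1|>R}v}^{2\si}\,\tn{w_Lv}+Ce^RA^p .
\]
The left hand side is finite. By \eqref{eq:small}, the first term on the
right can be absorbed for $R$ large. Letting $L\to\infty$, we get
$M(1)<\infty$.

Next, $\|e^{p\beta|x_1|}F(v)\|_{r'}=|\lambda|\,\|e^{\beta|x_1|}v\|_r^p$. So
\eqref{eq:two}, Lemma~\ref{lem:carleman} (with parameter $p\beta$) and
Lemma~\ref{lem:conv} yield
\[
M(p\beta)\le C_0M(\beta)^p\quad\text{for all }\beta>0,
\]
with $C_0$ independent of $\beta$. Thus $N=C_0^{1/(p-1)}M$ satisfies
$N(p^j\beta)\le N(\beta)^{p^j}$.

Suppose that $v\ne0$. Let $R_0\in\,]0,\infty]$ be the essential supremum
of $|x_1|$ on $\{v\ne0\}$. For $R<R_0$, there is $c_R>0$ such that
$N(\beta)\ge c_Re^{\beta R}$ for all $\beta$. Therefore
$N(\beta)\ge c_R^{p^{-j}}e^{\beta R}$ for all $j$. Letting $j\to\infty$,
then $R\to R_0$, we find
\[
N(\beta)\ge e^{\beta R_0}\quad\text{for all }\beta>0 .
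\]
Taking $\beta=1$ shows that $R_0<\infty$. But then, by \eqref{eq:small},
\[
e^{-\beta R_0}M(\beta)=\tn{e^{\beta(|x_1|-R_0)}\1_{|x_1|<R_0}v}\to0\quad
\text{as }\beta\to\infty,
\]
a contradiction.
\end{proof}

Propositions~\ref{prop:minimal} and \ref{prop:rigid} show that
$\K=\{0\}$. This proves Proposition~\ref{prop:key}, and
Theorem~\ref{theo:main}.

\section{Proof of Theorem~\ref{theo:log}}\label{sec:log}

We undo the normalization $\om_1=1$. In this section, all constants are
independent of the frequencies.

\subsection{Scattering above the threshold}

We use the vector fields as in \cite{Ca05}, but in spaces adapted to a
wave which is spread out in $x_1$. If $n=2$, let $Y^\rho=Z^\rho=L^\rho(\R^2)$
and $n_*=2$. If $n\ge3$, let $Y^\rho=L^\rho_{x'}L^2_{x_1}$,
$Z^\rho=L^\rho_{x'}L^\infty_{x_1}$ and $n_*=n-1$. Let
$m_*=\frac{n-1}{(n-2)\si}$, with $m_*=\infty$ if $n=2$. Then
$m_*>\max(n_*/2,1/\si)$. For $m$ strictly between these two numbers, set
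\[
\frac12-\frac1\rho=\frac1{2m},\qquad \frac2{\tilde q}=\frac{n_*}{2m},
\qquad\frac1\kappa=1-\frac{n_*}{2m}.
\]
Let $\Omega=1+\om_+$. For $|t|\le\pi/(2\Omega)$, Mehler's formula gives
$\|U(t)\|_{Y^{\rho'}\to Y^\rho}\le C|t|^{-2/\tilde q}$. So Strichartz
estimates in $L^{\tilde q}Y^\rho$ hold on intervals $J=[t_1,t_2]$ of at
most this length. If $J\subset[0,T_+[$, the norm of $Bu$ in this space is
finite, by the Christ--Kiselev lemma \cite{CK} and
$BF(u)\in L^{q'}(J;L^{r'})$. Set
$\Gamma(J)=\||u|^{2\si}\|_{L^\kappa(J;Z^m)}$. By \eqref{eq:chain} and
H\"older's inequality, if $\Gamma(J)$ is small, then
\begin{equation}\label{eq:step}
\sup_{t\in J}\|U(-t)u(t)\|_\Sigma\le(1+C\Gamma(J))\|U(-t_1)u(t_1)\|_\Sigma .
\end{equation}

As long as $\|U(-t)u(t)\|_\Sigma\le2R$, we have
\begin{equation}\label{eq:Z}
\||u(t)|^{2\si}\|_{Z^m}\le C_R\,\ell_1^{-\mu}\prod_{j\ge2}\ell_j^{-(\si-1/m)},
\end{equation}
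where $\mu=\si-1/m$ if $n=2$, and $\mu=\si$ if $n\ge3$. For $n=2$, this
follows from the first inequality in \eqref{eq:GN} and the
Gagliardo--Nirenberg inequality. For $n\ge3$, let
$G(x')=\|u(t,\cdot,x')\|_{L^2_{x_1}}$ and
$\frac1{\si m}=\frac1\varrho+\frac12$. From
$\sup_{x_1}|u|^2\le2G\,\|\d_1|u|\|_{L^2_{x_1}}$, we get
\[
\||u|^{2\si}\|_{Z^m}\le C\big(\|G\|_{L^\varrho}\,\|\d_1|u|\|_2\big)^\si .
\]
Now $\|\d_jG\|_{L^2}\le\|\d_j|u|\|_2$ for $j\ge2$. The condition $m<m_*$
means $(n-1)(\frac12-\frac1\varrho)<1$. So the Gagliardo--Nirenberg
inequality in $\R^{n-1}$ and \eqref{eq:GN} yield \eqref{eq:Z}.

We have $\ell_1\ge\frac12e^{\om_-t}$, and $\ell_j\ge1$ if $\delta_j\le0$.
If $\delta_j=1$, then $\ell_j\ge\max(|\cos\om_jt|,1/\Omega)$. In that case
we also have $\int_J\ell_j^{-2}\le\pi$, since $\ell_j^{-2}$ is the
derivative of the argument of $h_j+ig_j$. Hence
$\int_J\ell_j^{-b}\le C\Omega^{(b-2)_+}$ for $b\ge0$. By \eqref{eq:Z} and
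H\"older's inequality,
\[
\Gamma(J)\le C_Re^{-\mu\om_-t_1}\Omega^{(\mu')_+},\qquad
\mu'=d\Big(\si-\frac1m\Big)-\frac2\kappa .
\]
As $m\to m_*$, $\mu'/\mu\to\frac\pi2c_*$. So we can fix $m$, and
$\eps\in\,]0,1[$, such that $(\mu')_+\le(1-\eps)\frac\pi2\mu c$. Let
$J_l=[l\tau,(l+1)\tau]$, with $\tau=(1-\eps)\pi/(2\Omega)$. On $J_0$, all
the $\ell_j$ are bounded from below. Under \eqref{eq:domin}, we thus get
\[
\Gamma(J_0)\le C_R\,\om_-^{-1/\kappa}\le C_R\Lambda^{-1/\kappa},\qquad
\Gamma(J_l)\le C_Re^{-l(1-\eps)\pi\mu\Lambda/2}\quad(l\ge1).
\]
For $\Lambda$ large, $\prod_l(1+C\Gamma(J_l))\le3/2$. By \eqref{eq:step}
and a continuity argument, $\|U(-t)u(t)\|_\Sigma\le2R$ on $[0,T_+[$. So
$T_+=\infty$, and $\|u(t)\|_r\to0$ by \eqref{eq:GN}. Scattering follows
from Lemma~\ref{lem:crit}.

\subsection{Blow-up below the threshold}

Here $d=n-1$, and $0<c<c_*$ means $d\si-2>\frac\pi2\si c>0$. Suppose that
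$u$ exists on $[0,\pi/(2\om_+)[$. Let $h=\cos\om_+t$,
$s=\tan(\om_+t)/\om_+\in[0,\infty[$, and $w(s)=\mathcal L(t)^{-1}u(t)$. Then
\[
i\d_sw+\frac\alpha2\d_1^2w+\frac12\Delta_{x'}w=-\gamma|w|^{2\si}w,\qquad
\alpha=\frac{h^2}{h_1^2},\quad \gamma=|\lambda|h_1^{-\si}h^{2-d\si}.
\]
Set $s_0=(\ln\om_+)/\om_+$. For $s\le s_0$ we have
$\ell_j\ge(1+\ln^2\om_+)^{-1/2}$, and the corresponding interval in $t$
has length less than $\pi/(2\om_+)$. By \eqref{eq:GN}, as long as
$\|U(-t)u(t)\|_\Sigma\le2\|u_0\|_\Sigma$, the $L^kL^r$ norm of $u$ on this
interval is $O(\om_+^{-1/k}(\ln\om_+)^C)$. For $\om_+$ large, Strichartz
estimates and \eqref{eq:chain} show that this bound on $U(-t)u(t)$
persists up to $s=s_0$. Since $w=\E(t)U(-t)u(t)$ and $0\le T_j\le s_0\le1$,
we get $\|w(s_0)\|_\Sigma\le C$.

Primes now denote derivatives in $s$. For $s\ge s_0$,
\[
\frac{d}{dt}\ln\gamma\ge-\si\om_-+(d\si-2)\om_+\ln\om_+\ge0,\qquad
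-\frac{\alpha'}\alpha\ge\frac{2\om_+^2s}{1+\om_+^2s^2}\ge\frac1s .
\]
Let $I=\|x'w\|_2^2$ and
\[
\H=\frac\alpha2\|\d_1w\|_2^2+\frac12\|\nabla_{x'}w\|_2^2
-\frac\gamma{\si+1}\|w\|_r^r .
\]
These quantities are combinations of $E$, $I_j$ and $\dot I_j$ with
smooth coefficients. By \eqref{eq:virial}, for $s\ge s_0$,
\begin{align*}
\H'&=\frac{\alpha'}2\|\d_1w\|_2^2-\frac{\gamma'}{\si+1}\|w\|_r^r\le0,\\
I''&=2\|\nabla_{x'}w\|_2^2-\frac{2d\si\gamma}{\si+1}\|w\|_r^r\le4\H .
\end{align*}
If $\H$ were negative at some $s\ge s_0$, then $I$ would eventually be
negative. So $0\le\H\le\H(s_0)\le C$, and
\begin{equation}\label{eq:budget}
\int_{s_0}^1\big(|\alpha'|\,\|\d_1w\|_2^2+\gamma'\|w\|_r^r\big)ds\le C .
\end{equation}
On $[s_0,1]$, $I$ is bounded because $I''\le C$. On the same interval,
$\alpha^2\le\alpha\le|\alpha'|$ and
$\frac d{ds}\|x_1w\|_2\le\alpha\|\d_1w\|_2$, so $\|x_1w\|_2$ is bounded by
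\eqref{eq:budget}. Half of the mass of $w$ therefore stays in a fixed
ball, and $\|w\|_r$ is bounded from below. Then \eqref{eq:budget} gives
$\gamma(1)-\gamma(s_0)\le C$. However,
\[
\gamma(s_0)\le C(\ln\om_+)^{d\si-2},\qquad
\gamma(1)\ge|\lambda|\,\om_+^{d\si-2-\pi\si c/2}.
\]
This is a contradiction for $\om_+$ large.

\section{Discussion}\label{sec:disc}

The bound \eqref{eq:crit} cannot be replaced by global existence. Take
$V=-|x|^2/2$, $\si=2/n$ and $\lambda=-1$, and let $Q$ be the ground state
of $-\frac12\Delta Q+Q=Q^{1+4/n}$. A lens transform of the soliton, in the
spirit of \cite{Ca03}, gives the global solution
\[
u(t,x)=e^{nt/2}Q(e^tx)\,e^{i(e^{2t}-|x|^2)/2},
\]
whose $L^{2\si+2}$ norm tends to infinity as $t\to+\infty$.

The fact that $F$ is superlinear at the origin is essential in
Proposition~\ref{prop:rigid}. With a logarithmic nonlinearity, Gaussian
standing waves do exist under a repulsive harmonic potential \cite{CS}.

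In \cite{Ca05}, the sufficiency of \eqref{eq:domin} with
$c=\frac{2\si^2}{2-(n-2)\si}$ is also stated, without proof, for all
potentials \eqref{eq:V}. In high dimension this coefficient has to be
enlarged. For $d=n-1$ and $\si=\frac4{2n-3}$ it equals $\frac{16}{2n-3}$,
which is less than $c_*=\frac1\pi$ as soon as $n\ge27$.

Some questions remain. We have proved that $c_*$ is optimal only for
$d=n-1$, and we do not know the best relation between $\om_-$ and $\om_+$
when no logarithm is needed. For anisotropic $V$, $\lambda<0$ and
$\si\ge2/n$, we have not shown that \eqref{eq:crit} holds below the
ground state. Finally, the energy-critical power is not covered, although
the functional of Section~\ref{sec:defoc} is still monotone in that case.

\end{document}
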